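\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dbkg}{D^{\beta}(k[G])}
\newcommand{\Kfull}{K_{\rm full}}
\newcommand{\eps}{\epsilon}
\newcommand{\elt}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Drinfel'd double and stringy $K$--theory]
{The Twisted Drinfel'd Double and Stringy $K$--Theory: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaufmann and Pham that the full
orbifold $K$--theory of $[pt/G]$, twisted by $\beta\in Z^3(G,k^*)$, is the
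representation ring of the twisted Drinfel'd double $\dbkg$. First, the
cocycle identities behind the twisted product are checked on a free group,
where $\beta$ is a coboundary. Secondly, the stringy product and the tensor
product are shown to have the same universal property. The result is an
equivalence of braided monoidal categories over any field. The same argument
covers $[X/G]$ for a trivial action.
\end{abstract}
\maketitle

\subsection*{Introduction}
To a finite group $G$ and a cocycle $\beta\in Z^3(G,k^*)$, Dijkgraaf, Pasquier
and Roche \cite{DPR} attached a quasi--Hopf algebra $\dbkg$, whose modules
account for the fusion rules of orbifold models. To an orbifold, Jarvis,
Kaufmann and Kimura \cite{JKK} attached a ring $\Kfull$, the $K$--theory of its
inertia stack with a push--pull product. Kaufmann and Pham \cite{KP} twisted
this product by $\beta$ and showed that the two constructions meet:
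\[
\Kfull^{\beta}([pt/G])\cong\Rep(\dbkg),
\]
in the sense of braided monoidal categories. This is their Theorem 3.13 for
$\beta=1$ and their Theorem 4.8 in general.\footnote{Numbers refer to the arXiv
version. The display in Theorem 4.8 is misprinted, and we follow the
formulation in the introduction of \cite{KP}.} Their Theorem 4.16 extends it to
trivial actions. We prove all three statements in Theorems \ref{main} and
\ref{trivial}.

One ingredient is old, and we use it as it stands. Modules over the double are
twisted equivariant bundles on $G$, and their tensor product is convolution;
see Lusztig \cite{L}, Freed \cite{F}, Witherspoon \cite{W1} and Willerton
\cite{Wil}, and \cite{ARZ,EJK} for the link with orbifold products. This
dictionary is a matter of unwinding definitions. The work in a complete proof
lies in two other steps, and these are the ones we shorten.

The first step is to show that the twisting data are coherent. This amounts to
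three identities from \cite{DPR}. Their direct verification combines fourteen
instances of the five--term cocycle relation, one for each shuffle of type
$(1,3)$, $(2,2)$ or $(3,1)$. The conceptual treatments organize this by means
of transgression \cite{Wil,ARZ} or a shuffle map into a double complex
\cite{GGU}. We instead pull $\beta$ back to a free group, where it is a
coboundary and the identities telescope. The formulas for a coboundary are the
familiar gauge transformation of the double, see \cite{DPR} and
\cite[\S4.1]{BMV}. We have not seen them used for this purpose.

The second step is to compare the tensor product with the stringy product,
which is given sector by sector through restriction and induction. In
\cite{KP} the structure constants are computed with characters and matched with
fusion rules quoted from \cite{DPR}, and the twisted case is treated by
analogy. Becerra, Martinez and Vel\'asquez \cite{BMV} obtain the ring
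isomorphism, for a variant of the product of \cite{ARZ}, by multiplying two
DPR--induced modules and rearranging the inductions. The closest earlier result
is Witherspoon's double coset formula for products of induced modules
\cite[Theorem 4.8]{W2}. It predates \cite{KP}, holds in any characteristic and,
as she notes, applies to the twisted double.

We keep the idea of \cite{KP} to compare three--point functions, but we compare
the vector spaces whose dimensions they are. Then no product has to be
decomposed. Both products corepresent the same functor, by the three lines of
equation \eqref{chain}, and Yoneda's lemma finishes the proof. No characters,
semisimplicity, DPR induction or double cosets are needed. Since the isomorphism
is natural, it also carries the associator and the braiding, which structure
constants do not see. The fusion formula used as an input in \cite{KP} comes out
as Corollary \ref{fusion}.

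Section 1 defines the double and proves the cocycle identities. Section 2
recalls twisted bundles and the stringy product. Section 3 contains the proof of
the theorem, followed by the fusion rules and the case of a trivial action.

\section{The twisted double}
Throughout, $k$ is a field, $G$ is a finite group with unit $e$, and
$\beta\in Z^3(G,k^*)$ is normalized, that is, equal to $1$ whenever an argument
is $e$. Vector spaces and modules are finite dimensional. We write
$g^x=x^{-1}gx$, and $Z(g)$, $Z(g,h)$ for centralizers.

\subsection{The cocycle identities}
Set
\begin{equation}\label{thetagamma}
\begin{aligned}
\theta_g(x,y)&=\frac{\beta(g,x,y)\,\beta(x,y,g^{xy})}{\beta(x,g^x,y)},\\
\gamma_x(g,h)&=\frac{\beta(g,h,x)\,\beta(x,g^x,h^x)}{\beta(g,x,h^x)}.
\end{aligned}
\end{equation}
Each equals $1$ if one of its three variables is $e$.

\begin{lem}\label{identities}
For all $g,h,l,x,y,z\in G$,
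\begin{align}
\theta_g(x,y)\,\theta_g(xy,z)
 &=\theta_g(x,yz)\,\theta_{g^x}(y,z),\label{A}\\
\theta_g(x,y)\,\theta_h(x,y)\,\gamma_x(g,h)\,\gamma_y(g^x,h^x)
 &=\theta_{gh}(x,y)\,\gamma_{xy}(g,h),\label{B}\\
\gamma_x(g,h)\,\gamma_x(gh,l)\,\beta(g^x,h^x,l^x)
 &=\gamma_x(h,l)\,\gamma_x(g,hl)\,\beta(g,h,l).\label{C}
\end{align}
\end{lem}

\begin{proof}
The formulas make sense for any group and commute with pull--back along
homomorphisms. So it suffices to prove them on a free group mapping onto $G$.
A free group has no cohomology in degrees greater than one
\cite[Ch.~I, \S4]{Br}, so there we can write
\[
\beta(a,b,c)=\frac{\alpha(b,c)\,\alpha(a,bc)}{\alpha(ab,c)\,\alpha(a,b)}.
\]
Put $\eps(g,x)=\alpha(g,x)/\alpha(x,g^x)$. Substituting in \eqref{thetagamma}
and canceling with the help of $xg^x=gx$ gives
\[
\theta_g(x,y)=\frac{\eps(g,xy)}{\eps(g,x)\,\eps(g^x,y)},\qquad
\gamma_x(g,h)=\frac{\eps(g,x)\,\eps(h,x)}{\eps(gh,x)}\cdot
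\frac{\alpha(g^x,h^x)}{\alpha(g,h)}.
\]
Both sides of \eqref{A}, \eqref{B} and \eqref{C} now collapse, respectively, to
\begin{gather*}
\frac{\eps(g,xyz)}{\eps(g,x)\,\eps(g^x,y)\,\eps(g^{xy},z)},\qquad
\frac{\eps(g,xy)\,\eps(h,xy)}{\eps(gh,x)\,\eps(g^xh^x,y)}\cdot
\frac{\alpha(g^{xy},h^{xy})}{\alpha(g,h)},\\[1ex]
\frac{\eps(g,x)\,\eps(h,x)\,\eps(l,x)}{\eps(ghl,x)}\cdot
\frac{\alpha(h^x,l^x)\,\alpha(g^x,h^xl^x)}{\alpha(g,h)\,\alpha(gh,l)}.\qedhere
\end{gather*}
\end{proof}

\subsection{The double and its modules}

\begin{df}[\cite{DPR}]
The \emph{twisted Drinfel'd double} $D=\dbkg$ has a basis $\elt{g}{x}$ with
$g,x\in G$. Its product and coproduct are
\begin{align}
\elt{g}{x}\elt{h}{y}&=\delta_{h,g^x}\,\theta_g(x,y)\,\elt{g}{xy},\label{prod}\\
\Delta\elt{c}{x}&=\sum_{gh=c}\gamma_x(g,h)\,\elt{g}{x}\otimes\elt{h}{x}.
\label{coprod}
\end{align}
\end{df}

The elements $\elt{g}{e}$ are orthogonal idempotents with sum $1$. Hence every
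module splits as $M=\bigoplus_g M_g$ with $M_g=\elt{g}{e}M$. Modules are
tensored through $\Delta$, and the unit object is $k$ with $\elt{g}{x}$ acting
by $\delta_{g,e}$. On vectors $u,v,w$ of degrees $g,h,l$ the associator and the
braiding are
\begin{equation}\label{constraints}
\begin{aligned}
(u\otimes v)\otimes w&\mapsto\beta(g,h,l)^{-1}\,u\otimes(v\otimes w),\\
u\otimes v&\mapsto(\elt{ghg^{-1}}{g}v)\otimes u.
\end{aligned}
\end{equation}
This is the braided monoidal category $D$--Mod of \cite{DPR}. Its Grothendieck
ring is $\Rep(D)$.

\begin{rmk}
The axioms of this category need no further input. Equations \eqref{A},
\eqref{B} and \eqref{C} say that $D$ is associative, that $\Delta$ is
multiplicative, and that the associator is $D$--linear. The pentagon is the
cocycle condition. On homogeneous vectors the two hexagons are the two
definitions \eqref{thetagamma}. Finally, with $h'=ghg^{-1}$, the braiding is
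$D$--linear because $\gamma_x(g,h)\theta_{h'}(g,x)$ and
$\gamma_x(h',g)\theta_{h'}(x,g^x)$ both equal $\beta(h',g,x)\beta(x,g^x,h^x)$.
\end{rmk}

\section{Full orbifold $K$--theory of a point}
The inertia stack of $[pt/G]$ is $[G/G]$ and the double inertia stack is
$[G^2/G]$, with $G$ acting by conjugation. This section treats bundles on both
at once and then writes out the product of \cite{KP}.

\subsection{Twisted bundles and sectors}
Let $S$ be a finite set with a right action $s\mapsto s^x$ of $G$. A
\emph{twist} is a function $\sigma_s(x,y)\in k^*$ which satisfies \eqref{A},
with $s$ in place of $g$, and equals $1$ if $x$ or $y$ is $e$.

\begin{df}
A \emph{$\sigma$--twisted bundle} on $[S/G]$ is a family of vector spaces $E_s$
with linear maps $\phi_s(x):E_{s^x}\to E_s$ such that
\begin{equation}\label{bundle}
\phi_s(e)=\mathrm{id},\qquad
\phi_s(x)\,\phi_{s^x}(y)=\sigma_s(x,y)\,\phi_s(xy).
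\end{equation}
Morphisms are families of linear maps commuting with the $\phi_s(x)$. We denote
this category by $\Vect^\sigma[S/G]$.
\end{df}

Each fiber $E_s$ is a module over the twisted group ring $k^{\sigma_s}[G_s]$ of
the stabilizer of $s$. The following standard fact (cf.\ \cite{Wil}) says that
a bundle may be given one sector at a time.

\begin{lem}\label{sectors}
If $R\subset S$ is a set of orbit representatives, then $E\mapsto(E_s)_{s\in R}$
is an equivalence
$\Vect^\sigma[S/G]\to\prod_{s\in R}k^{\sigma_s}[G_s]\text{\rm--Mod}$.
\end{lem}

\begin{proof}
Form the $k$--linear category with objects $S$ and basic arrows
$[s,x]:s^x\to s$, composed by $[s,x][s^x,y]=\sigma_s(x,y)[s,xy]$. Twisted
bundles are the linear functors from this category to vector spaces. The basic
arrows are invertible, so the category is equivalent to its full subcategory on
$R$. In that subcategory there are no nonzero arrows between distinct objects,
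and the endomorphism ring of $s$ is $k^{\sigma_s}[G_s]$.
\end{proof}

\subsection{The stringy product}
By \eqref{A}, $\theta$ is a twist on $[G/G]$. Fix a set $C$ of representatives
of the conjugacy classes. Additively,
\[
\Kfull^\beta([pt/G])=\bigoplus_{c\in C}K^{\theta_c}([pt/Z(c)]),
\]
which by Lemma \ref{sectors} is the Grothendieck group of $\Vect^\theta[G/G]$.
We use integer coefficients; the rational and complex versions follow by
extending scalars.

Let $e_1,e_2,\mu:[G^2/G]\to[G/G]$ send $(g,h)$ to $g$, $h$ and $gh$. For
$\theta$--twisted bundles $E$ and $F$, the bundle
$E\boxtimes F:=e_1^*E\otimes^\gamma e_2^*F$ has fibers $E_g\otimes F_h$ and
structure maps
\begin{equation}\label{box}
\gamma_x(g,h)\,\phi_g(x)\otimes\phi_h(x):
E_{g^x}\otimes F_{h^x}\to E_g\otimes F_h.
\end{equation}
By \eqref{B} it is twisted by $(\mu^*\theta)_{(g,h)}=\theta_{gh}$. We write
$E_g\otimes^\gamma F_h$ for its fiber, viewed as a module over
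$k^{\theta_{gh}}[Z(g,h)]$.

The product of \cite[Definition 4.6]{KP} is the push--forward of $E\boxtimes F$
along $\mu$, the obstruction bundle of a point being zero. To write it out,
choose for each $c\in C$ a set $P_c$ of representatives of the $Z(c)$--orbits
on $\{(g,h):gh=c\}$. Any pair can be conjugated so that its product lies in
$C$, and an element conjugating one such pair to another centralizes the
product. So $P=\bigcup_cP_c$ represents the $G$--orbits on $G^2$. On the
component of $(g,h)\in P_c$ the map $\mu$ is $[pt/Z(g,h)]\to[pt/Z(c)]$, and
push--forward is induction of twisted representations,
$\Ind=k^{\theta_c}[Z(c)]\otimes_{k^{\theta_c}[Z(g,h)]}(-)$.

\begin{df}
The \emph{stringy product} $E*F$ is the $\theta$--twisted bundle with
sectors\footnote{Each orbit of pairs counts once. In the proof of
\cite[Theorem 3.13]{KP} the sum is first written over all pairs $(m_1,m_2)$.
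The weight there should be read as $|Z(m_1,m_2)|/|G|$, in agreement with the
computation that follows it.}
\begin{equation}\label{stringy}
(E*F)_c=\bigoplus_{(g,h)\in P_c}
\Ind_{Z(g,h)}^{Z(c)}\bigl(E_g\otimes^\gamma F_h\bigr),\qquad c\in C.
\end{equation}
It is exact in each variable and defines the product on $\Kfull^\beta([pt/G])$.
\end{df}

\section{The double in stringy $K$--theory}

\subsection{The theorem for a point}
For a $\theta$--twisted bundle $E$, let $\Gamma E=\bigoplus_gE_g$. Let
$\elt{g}{x}$ act on it by $\phi_g(x)$ on the summand $E_{g^x}$ and by zero on
the other summands.

\begin{thm}\label{main}
The functor $\Gamma:\Vect^\theta[G/G]\to D\text{\rm--Mod}$ is an equivalence,
and there is a natural isomorphism
$J:\Gamma E\otimes\Gamma F\to\Gamma(E*F)$. In particular
\[
\Kfull^\beta([pt/G])\cong\Rep(\dbkg)
\]
as rings. Write $u*v=J(u\otimes v)$. Then the rules
\begin{equation}\label{geom}
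(u*v)*w\mapsto\beta(g,h,l)^{-1}\,u*(v*w),\qquad
u*v\mapsto(\phi_{ghg^{-1}}(g)v)*u,
\end{equation}
for $u,v,w$ in the fibers over $g,h,l$, are an associator and a braiding for
$*$, and $(\Gamma,J)$ is an equivalence of braided monoidal categories.
\end{thm}

\begin{proof}
The relations \eqref{bundle} for $\sigma=\theta$ are the relations \eqref{prod}.
So $\Gamma E$ is a module, and $M\mapsto(M_g)_{g\in G}$ is inverse to $\Gamma$.

For every $\theta$--twisted bundle $W$ we claim that, naturally in $E$, $F$
and $W$,
\begin{equation}\label{chain}
\begin{aligned}
\Hom(E*F,W)
&\cong\bigoplus_{(g,h)\in P}\Hom_{Z(g,h)}(E_g\otimes^\gamma F_h,\,W_{gh})\\
&\cong\Hom(E\boxtimes F,\,\mu^*W)\\
&\cong\Hom_D(\Gamma E\otimes\Gamma F,\,\Gamma W).
\end{aligned}
\end{equation}
The first line is Lemma \ref{sectors} for $S=G$, followed by the adjunction
between induction and restriction applied to \eqref{stringy}. The second line
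is Lemma \ref{sectors} for $S=G^2$.

For the third line, a linear map $f:\Gamma E\otimes\Gamma F\to\Gamma W$
commutes with all the $\elt{c}{e}$ exactly when it is a sum of maps
$f_{g,h}:E_g\otimes F_h\to W_{gh}$. By \eqref{coprod}, such a sum commutes with
all the $\elt{c}{x}$ exactly when
\[
f_{g,h}\circ\bigl(\gamma_x(g,h)\,\phi_g(x)\otimes\phi_h(x)\bigr)
=\phi_{gh}(x)\circ f_{g^x,h^x}\qquad\text{for all }g,h,x.
\]
By \eqref{box}, this says that $(f_{g,h})$ is a morphism
$E\boxtimes F\to\mu^*W$.

Since $\Gamma$ is an equivalence, Yoneda's lemma turns \eqref{chain} into the
natural isomorphism $J$. The trivial representation in the sector of $e$ is
sent to the unit object, so $\Gamma$ induces an isomorphism of unital rings.
Finally, $J$ carries the maps \eqref{constraints} to the maps \eqref{geom}.
These are therefore well defined natural isomorphisms that satisfy the pentagon
and hexagon axioms and make $(\Gamma,J)$ braided monoidal.
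\end{proof}

\begin{rmk}
\begin{enumerate}
\item The first two lines of \eqref{chain} identify $E*F$ with the image of
$E\boxtimes F$ under the left adjoint of $\mu^*$. So the product does not depend
on $C$ and $P$. The last two isomorphisms of \eqref{chain} hold just as well for
maps out of $W$. Hence the right adjoint gives the same product.
\item The rules \eqref{geom} are geometric. The family $u\otimes v\mapsto u*v$
is the unit $E\boxtimes F\to\mu^*(E*F)$ of the adjunction. The associator is
multiplication by $\beta^{-1}$ on the triple inertia stack, and the braiding
comes from the half twist $(g,h)\mapsto(ghg^{-1},g)$ of the double inertia
stack.
\item The non--associativity discussed in \cite{KP} is recorded by the
associator. On isomorphism classes the product is associative and commutative
for every $\beta$.
\end{enumerate}
\end{rmk}

\subsection{Fusion rules}

\begin{cor}\label{fusion}
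If $k$ has characteristic zero, then the dimension of
$\Hom_D(\Gamma W,\Gamma E\otimes\Gamma F)$ is
\[
\frac1{|G|}\sum_{g,h\in G}\ \sum_{x\in Z(g,h)}\gamma_x(g,h)\,
\tr\phi^E_g(x)\,\tr\phi^F_h(x)\,\tr\bigl(\phi^W_{gh}(x)^{-1}\bigr).
\]
\end{cor}

\begin{proof}
By \eqref{chain} for maps out of $W$, this space is the sum over $(g,h)\in P$ of
the $Z(g,h)$--invariants in $\Hom_k(W_{gh},E_g\otimes^\gamma F_h)$. The two
twists cancel, so this is an ordinary representation, and the dimension of its
invariants is the average of the trace. By Lemma \ref{sectors} that dimension
depends only on the orbit of $(g,h)$, which has $|G|/|Z(g,h)|$ elements.
\end{proof}

\subsection{Trivial actions}
Now let $k=\mathbb C$, and let $G$ act trivially on a smooth projective variety
or a compact stably almost complex manifold $X$. Accordingly, $K(X)$ is the
Grothendieck group of algebraic or of topological vector bundles. Every fixed
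locus is $X$, so all normal bundles and obstruction bundles vanish. Thus
$\Kfull^\beta([X/G])$ and its product are defined as in Section 2, with vector
bundles on $X$ in place of vector spaces.

\begin{thm}\label{trivial}
For a trivial action, $\Kfull^\beta([X/G])\cong K(X)\otimes\Rep(\dbkg)$ as
rings.
\end{thm}

\begin{proof}
The proofs of Lemma \ref{sectors} and Theorem \ref{main} use only finite direct
sums, tensor products and images of idempotents. So they apply verbatim to
vector bundles on $X$, and the equivalences they give preserve and reflect exact
sequences. Hence $\Kfull^\beta([X/G])$ is the Grothendieck ring of vector
bundles on $X$ with an action of $D$, tensored through $\Delta$.

Complex twisted group rings are semisimple by Maschke's theorem. By Lemma
\ref{sectors} and Theorem \ref{main}, so is $D$. Thus
$D=\prod_i\operatorname{End}(V_i)$, where the $V_i$ are the simple modules.
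Every bundle $M$ with a $D$--action is then naturally
$\bigoplus_i\Hom_D(V_i,M)\otimes V_i$, and each functor $\Hom_D(V_i,-)$ is
exact. So $[A]\otimes[V]\mapsto[A\otimes V]$ is an additive isomorphism from
$K(X)\otimes\Rep(D)$. It is multiplicative because
$(A\otimes V)\otimes(A'\otimes V')\cong(A\otimes A')\otimes(V\otimes V')$ as
bundles with a $D$--action.
\end{proof}

In the topological case the argument works for any compact Hausdorff space, and
the isomorphism is $K(X)$--linear and natural in $X$. It therefore extends to
odd degrees by suspension.

\end{document}
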